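\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Cbt}{C_{\mathrm{b},\theta}}
\newcommand{\Cc}{C_{\mathrm{c}}^{\infty}}
\newcommand{\amax}{a_{\mathrm{max}}}
\newcommand{\drift}[1]{\langle Sx,\nabla #1\rangle}
\newcommand{\enum}[1]{\textnormal{(\textbf{#1})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
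\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Sharp resolvent estimates for Ornstein-Uhlenbeck systems]{Sharp exponentially weighted resolvent estimates for complex Ornstein-Uhlenbeck systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator
\[
 [\L_\infty v](x)=A\triangle v(x)+\drift{v(x)}-Bv(x),\quad x\in\R^d,\ d\geqslant2,
\]
with a skew-symmetric matrix $S$ and arbitrary matrices $A,B\in\C^{N,N}$, subject only to $\Re\sigma(A)>0$. A dispersion relation assigns a critical rate $\eta_*(\lambda)$ to every $\lambda\in\C$. For every radial weight $\theta$ of exponential growth and every $1\leqslant p\leqslant\infty$ we prove that $\lambda I-\L_\infty$ is invertible in $L^p_\theta$ if and only if the optimal growth rate of $\theta$ is smaller than $\eta_*(\lambda)$. The same holds in $\Cbt$. Earlier estimates required simultaneously diagonalizable matrices, values of $\lambda$ in a half-plane, and a smaller rate depending on $p$. For $1<p<\infty$ our estimates include second derivatives. If the rotation is periodic, in particular for $d=2,3$, we also find the exact algebraic correction at the critical rate. The results yield sharp decay bounds for localized rotating waves.
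\end{abstract}

\maketitle

\section{Introduction}

Our subject is the resolvent equation
\begin{equation}\label{eq:res}
 (\lambda I-\L_\infty)v=g,\qquad \L_\infty v:=A\triangle v+\drift{v}-Bv,\qquad x\in\R^d,\ d\geqslant 2,
\end{equation}
where $A,B\in\C^{N,N}$, $\Re\sigma(A)>0$, the matrix $S\in\R^{d,d}$ is skew-symmetric, and $\drift{v}=\sum_i(Sx)_iD_iv$. It governs the far field of rotating waves. If $u(x,t)=v(e^{-tS}x)$ solves $u_t=A\triangle u+f(u)$, then
\begin{equation}\label{eq:wave}
 A\triangle v+\drift{v}+f(v)=0,
\end{equation}
and linearization at a constant state $v_\infty$ gives $\L_\infty$ with $B=-Df(v_\infty)$.

Otten \cite[Theorem 5.7]{O1} estimated $v$ in $W^{1,p}_\theta$ by $g$ in $L^p_\theta$, for $1\leqslant p<\infty$ and radial weights $\theta$ of exponential growth rate $\eta$. He assumes that $A$ and $B$ are simultaneously diagonalizable and that
\begin{equation}\label{eq:otten}
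 \Re\lambda>-b_0,\qquad \eta<\frac{\sqrt{a_0(\Re\lambda+b_0)}}{p\,\amax},
\end{equation}
where $a_0=\min\Re\sigma(A)$, $b_0=\min\Re\sigma(B)$ and $\amax=\max|\sigma(A)|$.

Our aim is to replace these hypotheses by a necessary and sufficient condition. Let $\Gamma$ be the closed subgroup of $\R$ generated by the rotation frequencies of $S$, and put
\begin{equation}\label{eq:etastar}
 \eta_*(\lambda):=\min\big\{\Re\sqrt{\kappa}\;\big|\;\kappa\in\sigma\big(A^{-1}(B+(\lambda+i\gamma)I)\big),\ \gamma\in\Gamma\big\},
\end{equation}
where the root is taken with nonnegative real part. Let $\eta_\theta$ be the infimum of all growth rates of $\theta$. Our main result, Theorems \ref{thm:main} and \ref{thm:spec}, holds for all $A,B,S$ as in \eqref{eq:res}, all $\lambda\in\C$, all $1\leqslant p\leqslant\infty$ and all radial weights of exponential growth:
\begin{equation}\label{eq:iff}
 \lambda I-\L_\infty\text{ is invertible in }L^p_\theta(\R^d,\C^N)\quad\Longleftrightarrow\quad\eta_\theta<\eta_*(\lambda).
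\end{equation}
We now describe the closest earlier work, ordered by function space.

\textbf{The space $L^p$.} Spectra of scalar Ornstein-Uhlenbeck operators were studied by Metafune \cite{M}. For the Stokes operator with rotation, Farwig, Ne\v{c}asov\'a and Neustupa \cite{FNN} showed that the $L^p$-spectrum consists of equidistant half-lines. For systems, Beyn and Otten \cite{BO2} proved that the real wave numbers in the dispersion relation \eqref{eq:disp} below produce essential spectrum, and they obtained Fredholm properties for $\Re\lambda>-b_0$; see also \cite{BL} for $d=p=2$. The scalar maximal domain was found in \cite{MPV}, and Otten \cite{O2} extended this description to systems. Both \cite{BO2} and \cite{O2} assume simultaneous diagonalizability and an $L^p$-dissipativity condition on $A$. We need neither.

\textbf{The space $L^p_\theta$.} Here the maximal domain, the spectrum and analyticity were left for future work in \cite[Section 1]{O1}. We settle all three. For planar spiral waves with a positive diagonal diffusion matrix, Sandstede and Scheel \cite{SS} describe Fredholm boundaries in $L^2$ with a pure exponential weight by means of the spatial Floquet exponents of the asymptotic wave train. The numbers $\sqrt\kappa$ in \eqref{eq:etastar} are the analogues of these exponents for a constant state. Our method is different, and covers all $d$, all $p$ and weights whose logarithmic slope need not converge.

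\textbf{The space $\Cbt$.} Da Prato and Lunardi \cite{DL} identified the space of strong continuity in the scalar unweighted case. Weighted estimates for systems are given in \cite[Theorem 6.6]{O1}, under \eqref{eq:otten} with $p=1$ and for weights bounded from below. The weighted semigroup theory is posed as an open problem in \cite[Remark 6.4]{O1}, together with a candidate space. We show that this candidate is exactly the space of strong continuity.

\textbf{Rotating waves.} Beyn and Otten \cite[Theorem 2.8]{BO1} proved that localized solutions of \eqref{eq:wave} decay in $W^{1,p}$ at every rate below $\sqrt{a_0b_0}/(p\,\amax)$. They assume simultaneous diagonalizability, $L^p$-dissipativity and coercivity of $B$. We assume only $\eta_*(0)>0$ and obtain every rate below $\eta_*(0)$. For $d=2,3$ and H\"older continuous $Df$ we reach the endpoint.

Several of our tools are known. Contour shifts for heat kernels of parabolic systems are classical \cite{E}. The representation of the solution by an integral over one period of the rotation is used in fluid dynamics by Farwig, Hishida and M\"uller \cite{FHM}. The reduction of second order estimates to a parabolic problem comes from \cite{MPV}, and truncated weights go back to Agmon \cite{Ag}. To our knowledge, the equivalence \eqref{eq:iff} and the results at the critical rate are new.

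\section{Assumptions and outline of results}\label{sec:2}

The following conditions are in force throughout. Nothing is required of $B$.

\begin{assumption}
The matrices $A,B\in\C^{N,N}$ and $S\in\R^{d,d}$ satisfy
\begin{align}
 &\Re\sigma(A)>0,\tag{A1}\label{A1}\\
 &S^T=-S.\tag{A2}\label{A2}
\end{align}
\end{assumption}

Let $\pm i\sigma_1,\dots,\pm i\sigma_J$ be the nonzero eigenvalues of $S$, and set
\[
 \Gamma_0:=\sigma_1\Z+\dots+\sigma_J\Z,\qquad\Gamma:=\overline{\Gamma_0},
\]
with $\Gamma_0=\{0\}$ if $S=0$. Either $\Gamma=\R$, or $\Gamma=\Gamma_0$ is discrete. We call the second alternative the \textbf{periodic case}. It always occurs for $d\leqslant3$. We write $s(M)=\max\Re\sigma(M)$ for the spectral bound of a matrix $M$.

\begin{definition}
The \textbf{dispersion relation} at $\lambda\in\C$ is the equation
\begin{equation}\label{eq:disp}
 \det\big(w^2A+B+(\lambda+i\gamma)I\big)=0,\qquad (w,\gamma)\in\C\times\Gamma.
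\end{equation}
The \textbf{critical rate} $\eta_*(\lambda)$ is the least value of $|\Im w|$ among its solutions. For $\eta\geqslant0$ we put
\[
 \Sigma_\eta:=\{\lambda\in\C\mid\eta_*(\lambda)\leqslant\eta\}=\bigcup_{|\Im w|\leqslant\eta}\sigma(-w^2A-B)+i\Gamma,\qquad
 \omega_B(\eta):=\max_{|\Im w|\leqslant\eta}s(-w^2A-B).
\]
\end{definition}

The extrema exist by Lemma \ref{lem:disp}. The substitution $\kappa=-w^2$ gives \eqref{eq:etastar}. Our weights are those of \cite{ZM,O1}.

\begin{definition}
A continuous function $\theta:\R^d\to(0,\infty)$ is a \textbf{weight of growth rate} $\eta\geqslant0$ if, for some $C_\theta\geqslant 1$,
\begin{equation}\tag{W}\label{W}
 \theta(x+y)\leqslant C_\theta e^{\eta|y|}\theta(x)\quad\text{for all }x,y\in\R^d.
\end{equation}
The infimum $\eta_\theta$ of all such $\eta$ is its \textbf{optimal growth rate}. The weight is \textbf{invariant} if $\theta(e^{tS}x)=\theta(x)$ for all $t$ and $x$, and \textbf{radial} if it depends only on $|x|$.
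\end{definition}

Radial weights are invariant. The weight $1/\theta$ satisfies \eqref{W} with the same constants as $\theta$. For $\theta(x)=(1+|x|)^ae^{\mu|x|}$ one has $\eta_\theta=|\mu|$.

Unless stated otherwise, functions take values in $\C^N$. For $1\leqslant p\leqslant\infty$ the space $L^p_\theta$ carries the norm $\|v\|_{p,\theta}=\|\theta v\|_{L^p}$, and $W^{k,p}_\theta$ is the associated Sobolev space. The continuous elements of $L^\infty_\theta$ form $\Cbt$, and $\Cbt^1=C^1\cap W^{1,\infty}_\theta$. Equation \eqref{eq:res} is understood in the sense of distributions. The \textbf{maximal realization} $\L_{p,\theta}$ is the closed operator given by $\L_\infty$ on
\[
 \D(\L_{p,\theta}):=\{v\in L^p_\theta\mid\L_\infty v\in L^p_\theta\}.
\]
We use the bilinear pairing $(u,v)=\int u^Tv\,dx$ and the transposed operator
\[
 \L_\infty':=A^T\triangle-\langle Sx,\nabla\rangle-B^T,
\]
which has the same dispersion relation as $\L_\infty$. Finally, $[U(t)v](x):=v(e^{tS}x)$.

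In Section \ref{sec:3} we construct the heat kernel and bound it in terms of $\omega_B(\eta)$. In Section \ref{sec:4} we determine where the semigroup is strongly continuous.

Section \ref{sec:5} contains the resolvent estimates. For $\eta<\eta_*(\lambda)$ and every invariant weight of growth rate $\eta$, Theorem \ref{thm:main} gives a unique solution of \eqref{eq:res} with
\[
 \|v\|_{W^{1,p}_\theta}\leqslant CC_\theta\|g\|_{p,\theta},\qquad1\leqslant p\leqslant\infty.
\]
Theorem \ref{thm:unif} describes the dependence on $\lambda$, and Theorem \ref{thm:dom} adds the second derivatives and the drift term for $1<p<\infty$.

In Section \ref{sec:6} we prove the converse for radial weights, so that $\sigma(\L_{p,\theta})=\Sigma_{\eta_\theta}$.

Section \ref{sec:7} treats the critical rate in the periodic case. For rapidly decaying $g$ the solution satisfies the optimal bound
\[
 |v(x)|\leqslant C(1+|x|)^{m-\frac{d+1}{2}}e^{-\eta_*(\lambda)|x|},
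\]
where $m$ is the size of a Jordan block. We then apply the results to \eqref{eq:wave}. For $\Gamma=\R$, which requires $d\geqslant4$, we determine the exponential rate but not the algebraic factor.

\section{A heat kernel matrix for non-commuting coefficients}\label{sec:3}

For $\zeta\in\C^d$ write $\zeta^2=\sum_j\zeta_j^2$. The next lemma also applies to scalars $\zeta=w$, by considering $we_1$.

\begin{lemma}[Symbol estimate]\label{lem:symb}
There are $c_0,C_0>0$, depending only on $A$, such that for $\zeta=\xi+iy\in\C^d$ and $t\geqslant0$
\begin{equation}\label{eq:symb}
 \big|e^{-t(\zeta^2A+B)}\big|\leqslant C_0\exp\big(t\,[C_0(|y|^2+|B|)-c_0|\xi|^2]\big).
\end{equation}
Moreover, $\zeta^2=w^2$ for some $w\in\C$ with $|\Im w|\leqslant|y|$.
\end{lemma}

\begin{proof}
By \eqref{A1}, the matrix $P=\int_0^\infty e^{-tA^*}e^{-tA}dt$ is positive definite and $A^*P+PA=I$. Thus the inner product $[u,v]=u^*Pv$ satisfies $\Re[u,Au]\geqslant2c_0[u,u]$ for some $c_0>0$. Since $|\zeta^2-|\xi|^2|\leqslant2|\xi||y|+|y|^2$, Young's inequality gives
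\[
 \Re[u,(\zeta^2A+B)u]\geqslant\big(c_0|\xi|^2-C_0(|y|^2+|B|)\big)[u,u].
\]
Gronwall's lemma and the equivalence of norms yield \eqref{eq:symb}. If $w^2=\zeta^2$, then
\[
 2(\Im w)^2=|\zeta^2|-\Re\zeta^2\leqslant(|\xi|^2+|y|^2)-(|\xi|^2-|y|^2)=2|y|^2.\qedhere
\]
\end{proof}

\begin{lemma}[Properties of the dispersion relation]\label{lem:disp}
Let $\lambda\in\C$ and $\eta\geqslant0$.

\enum{1} The pairs $(w,\gamma)\in\C\times\R$ with $|\Im w|\leqslant\eta$ at which the determinant in \eqref{eq:disp} vanishes form a compact set. In particular, the minimum $\eta_*(\lambda)$ exists.

\enum{2} The maximum $\omega_B(\eta)$ exists. It is nondecreasing in $\eta$ and continuous in $(B,\eta)$.

\enum{3} If $\Re\lambda>\omega_B(\eta)$, then $\eta<\eta_*(\lambda)$. If $\Gamma=\R$, the converse holds as well.
\end{lemma}

\begin{proof}
Letting $t\to\infty$ in \eqref{eq:symb} we obtain
\begin{equation}\label{eq:sb}
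 s(-w^2A-B)\leqslant C_0\big((\Im w)^2+|B|\big)-c_0(\Re w)^2.
\end{equation}
\enum{1}: The determinant vanishes if and only if $\lambda+i\gamma\in\sigma(-w^2A-B)$. Hence \eqref{eq:sb} bounds $w$, and then $\gamma$ is bounded too. Equation \eqref{eq:disp} has solutions because the determinant is a polynomial of degree $2N$ in $w$.

\enum{2}: By \eqref{eq:sb} it suffices to maximize over $w=a+i\eta b$ with $|a|\leqslant R$ and $|b|\leqslant1$, where $R$ can be chosen locally independent of $(B,\eta)$. Now use the continuity of $s$.

\enum{3}: The first claim follows from the definitions. By \eqref{eq:sb} and continuity, $s(-w^2A-B)$ takes every value in $(-\infty,\omega_B(\eta)]$ on the strip $|\Im w|\leqslant\eta$. So if $\Re\lambda\leqslant\omega_B(\eta)$, one of these matrices has an eigenvalue $\lambda+i\gamma$ with $\gamma\in\R$.
\end{proof}

\begin{theorem}[Heat kernel and kernel bounds]\label{thm:kernel}
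For $t>0$ let
\[
 K(x,t)=K_B(x,t):=(2\pi)^{-d}\int_{\R^d}e^{i\langle x,\xi\rangle}e^{-t(|\xi|^2A+B)}d\xi.
\]
\enum{1} For every multi-index $\beta$ there are $c,C>0$ with
\begin{equation}\label{eq:gauss}
 |D^\beta K(x,t)|\leqslant Ct^{-\frac{d+|\beta|}{2}}e^{Ct-c|x|^2/t}.
\end{equation}
\enum{2} The function $H(x,x',t)=K(e^{tS}x-x',t)$ is a heat kernel of $\L_\infty$: it is smooth, $\partial_tH=\L_\infty H$, and $H(x,\cdot,t)\to\delta_xI$ as $t\downarrow0$.

\noindent\enum{3} If $\omega>\omega_B(\eta)$, then
\begin{equation}\label{eq:L1}
 \big\|e^{\eta|\cdot|}D^\beta K(\cdot,t)\big\|_{L^1}\leqslant Ct^{-\frac{|\beta|}{2}}e^{\omega t},\qquad t>0.
\end{equation}
The constant is uniform for $(B,\eta,\omega)$ in compact subsets of $\{\omega>\omega_B(\eta)\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:symb} and Cauchy's theorem we may replace $\xi$ by $\zeta=\xi+iy$ for any $y\in\R^d$. Hence
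\begin{equation}\label{eq:shift}
 |D^\beta K(x,t)|\leqslant e^{-\langle x,y\rangle}\int_{\R^d}|\zeta|^{|\beta|}\big|e^{-t(\zeta^2A+B)}\big|\,d\xi.
\end{equation}
\enum{1}: Take $y=x/(2C_0t)$ and use \eqref{eq:symb}. The right-hand side is then at most
\[
 Ct^{-\frac{d+|\beta|}{2}}\big(1+|x|/\sqrt t\,\big)^{|\beta|}e^{C_0|B|t-|x|^2/(4C_0t)}.
\]
\enum{2}: The function $K$ is smooth and radial in $x$, with $\partial_tK=A\triangle K-BK$ and $\int K\,dx=e^{-tB}$. The claims follow from the chain rule and \eqref{eq:gauss}.

\noindent\enum{3}: For $t\leqslant1$ this follows from \eqref{eq:gauss}. Let $t\geqslant1$. Choose $\varepsilon>0$ with $\omega_B(\eta+\varepsilon)\leqslant\omega-2\varepsilon$, and take $y=(\eta+\varepsilon)x/|x|$ in \eqref{eq:shift}. If $R$ is large and $|\xi|\geqslant R$, then \eqref{eq:symb} gives
\[
 \big|e^{-t(\zeta^2A+B)}\big|\leqslant C_0e^{(\omega-\varepsilon)t}e^{-c_0|\xi|^2/2}.
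\]
For $|\xi|\leqslant R$ the matrices $M=-\zeta^2A-B$ form a bounded set, and $s(M)\leqslant\omega-2\varepsilon$ by Lemma \ref{lem:symb}. The Schur form of $M$ gives $|e^{tM}|\leqslant C(1+t)^{N-1}e^{s(M)t}\leqslant Ce^{(\omega-\varepsilon)t}$. Altogether
\[
 |D^\beta K(x,t)|\leqslant Ce^{(\omega-\varepsilon)t-(\eta+\varepsilon)|x|},
\]
which implies \eqref{eq:L1}. By Lemma \ref{lem:disp}(2), all choices can be made uniformly on compact sets.
\end{proof}

\section{The Ornstein-Uhlenbeck semigroup in \texorpdfstring{$L^p_\theta$ and $\Cbt$}{weighted spaces}}\label{sec:4}

Let $1\leqslant p\leqslant\infty$ and let $\theta$ be an invariant weight of growth rate $\eta$. Then $U(t)$ is an isometry of $L^p_\theta$, and it commutes with convolution by radial functions. By \eqref{W} and Minkowski's inequality,
\begin{equation}\label{eq:young}
 \|v(\cdot-y)\|_{p,\theta}\leqslant C_\theta e^{\eta|y|}\|v\|_{p,\theta},\qquad
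 \|h*v\|_{p,\theta}\leqslant C_\theta\big\|e^{\eta|\cdot|}h\big\|_{L^1}\|v\|_{p,\theta}
\end{equation}
for matrix-valued $h$. Call $v$ \textbf{translation continuous} if $\|v(\cdot-y)-v\|_{p,\theta}\to0$ as $y\to0$. Such functions form a closed subspace of $L^p_\theta$. It contains every $h*v$ as in \eqref{eq:young}, as one sees by applying \eqref{eq:young} to $h(\cdot-y)-h$. For $p=\infty$ its elements are continuous, being locally uniform limits of their mollifications. We define
\[
 X^p_\theta:=\big\{v\in L^p_\theta\mid v\text{ is translation continuous and }\|U(t)v-v\|_{p,\theta}\to0\text{ as }t\to0\big\}.
\]
For $p<\infty$ we have $X^p_\theta=L^p_\theta$, because $\Cc$ is dense. The space $X^\infty_\theta\subset\Cbt$ is the one proposed in \cite[Remark 6.4]{O1}.

\begin{theorem}[Semigroup and strong continuity]\label{thm:sg}
The operators $T(0)=I$ and $T(t)v=K(\cdot,t)*U(t)v$, $t>0$, form a semigroup on $L^p_\theta$ and on $\Cbt$. For $\omega>\omega_B(\eta)$ and every $\beta$,
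\begin{equation}\label{eq:sg}
 \|D^\beta T(t)v\|_{p,\theta}\leqslant CC_\theta t^{-\frac{|\beta|}{2}}e^{\omega t}\|v\|_{p,\theta},\qquad t>0.
\end{equation}
Moreover, $T(t)v\to v$ in $L^p_\theta$ as $t\downarrow0$ if and only if $v\in X^p_\theta$. In particular, $X^p_\theta$ is closed and invariant, and $T$ is a $C_0$-semigroup on it.
\end{theorem}

\begin{proof}
Estimate \eqref{eq:sg} follows from \eqref{eq:L1} and \eqref{eq:young}. The Fourier transform shows that $K(\cdot,t)*K(\cdot,s)=K(\cdot,t+s)$. Since $K$ is radial, this gives the semigroup law and
\begin{equation}\label{eq:split}
 T(t)v-v=U(t)\big(K(\cdot,t)*v-v\big)+\big(U(t)v-v\big).
\end{equation}
Let $v$ be translation continuous. By \eqref{eq:gauss}, for $t\leqslant1$,
\[
 \|K(\cdot,t)*v-v\|_{p,\theta}\leqslant C\int_{\R^d}e^{-c|y|^2}\|v(\cdot-\sqrt t\,y)-v\|_{p,\theta}\,dy+|e^{-tB}-I|\,\|v\|_{p,\theta}.
\]
This tends to zero by \eqref{eq:young} and dominated convergence. For such $v$, therefore, \eqref{eq:split} shows that $T(t)v\to v$ if and only if $U(t)v\to v$. It remains to note that $T(t)v\to v$ forces $v$ to be translation continuous, since each $T(t)v$ with $t>0$ is.
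\end{proof}

\section{Resolvent estimates in \texorpdfstring{$L^p_\theta$ and $\Cbt$}{weighted spaces}}\label{sec:5}

Fix $\lambda\in\C$ and $0\leqslant\eta<\eta_*(\lambda)$, and write $Z(\zeta):=\lambda I+\zeta^2A+B$. We construct the resolvent in the form
\begin{equation}\label{eq:R}
 \Res_\lambda g:=\int_0^\tau G(\cdot,t)*U(t)g\,dt,\qquad\widehat G(\xi,t)=M(\xi)e^{-tZ(\xi)},
\end{equation}
where the hat denotes the Fourier transform in $x$. By Lemma \ref{lem:disp}(3), at least one of the following cases applies.

\textbf{Case I: $\Re\lambda>\omega_B(\eta)$.} We take $\tau=\infty$ and $M=I$, so that $G=e^{-\lambda t}K$.

\textbf{Case II: the periodic case.} If $S\neq0$, define $\tau>0$ by $\Gamma=\frac{2\pi}{\tau}\Z$. If $S=0$, use Lemma \ref{lem:disp}(1) to choose $\tau$ so small that $\det(Z(w)+i\gamma I)\neq0$ for $|\Im w|\leqslant\eta_*(\lambda)+1$ and real $\gamma$ with $|\gamma|\geqslant\frac{2\pi}\tau$. In both situations $e^{\tau S}=I$, and for $|\Im w|\leqslant\eta_*(\lambda)+1$
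\begin{equation}\label{eq:sing}
 I-e^{-\tau Z(w)}\text{ is singular}\quad\Longleftrightarrow\quad(w,\gamma)\text{ solves \eqref{eq:disp} for some }\gamma\in\Gamma.
\end{equation}
We take $M=(I-e^{-\tau Z})^{-1}$. Since $M=I+e^{-\tau Z}M$, we have
\begin{equation}\label{eq:F}
 G=e^{-\lambda t}K+F,\qquad\widehat F(\zeta,t):=e^{-(t+\tau)Z(\zeta)}\big(I-e^{-\tau Z(\zeta)}\big)^{-1}.
\end{equation}

\begin{lemma}[The resolvent kernel]\label{lem:G}
In both cases $G$ is radial in $x$, and
\[
 \Lambda_\beta(\lambda,\eta):=\int_0^\tau\big\|e^{\eta|\cdot|}D^\beta G(\cdot,t)\big\|_{L^1}dt<\infty,\qquad|\beta|\leqslant1.
\]
For $\phi\in\Cc$ the function $\Res_\lambda\phi$ is smooth, each of its derivatives is $O(e^{-\eta|x|})$, and
\begin{equation}\label{eq:inv}
 \Res_\lambda(\lambda I-\L_\infty)\phi=\phi=(\lambda I-\L_\infty)\Res_\lambda\phi.
\end{equation}
\end{lemma}

\begin{proof}
1. Radial symmetry is inherited from $\widehat G$. In Case I use \eqref{eq:L1} with $\omega_B(\eta)<\omega<\Re\lambda$. In Case II, \eqref{eq:L1} takes care of $e^{-\lambda t}K$ because $\tau$ is finite. Let $\eta<\eta'<\eta_*(\lambda)$. By \eqref{eq:sing} and Lemma \ref{lem:symb}, $\widehat F$ is holomorphic in $\zeta=\xi+iy$ for $|y|<\eta_*(\lambda)$. By \eqref{eq:symb} for large $|\xi|$ and by compactness for bounded $|\xi|$,
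\[
 |\widehat F(\xi+iy,t)|\leqslant Ce^{-c_0\tau|\xi|^2},\qquad|y|\leqslant\eta',\ 0\leqslant t\leqslant\tau.
\]
Shifting the contour to $y=\eta'x/|x|$ gives
\begin{equation}\label{eq:Fbound}
 |D^\beta F(x,t)|\leqslant Ce^{-\eta'|x|},\qquad0\leqslant t\leqslant\tau.
\end{equation}
Hence $\Lambda_\beta<\infty$.

2. The functions $U(t)\phi$ are supported in a fixed ball, and each derivative is bounded uniformly in $t$. Putting all derivatives in \eqref{eq:R} on $U(t)\phi$ and using \eqref{eq:young} with $p=\infty$ and $\theta=e^{\eta|x|}$, we obtain smoothness and decay.

3. The drift term is $\frac{d}{ds}U(s)|_{s=0}$, and $U(t)\phi$ has the Fourier transform $\widehat\phi(e^{tS}\xi)$. So $U(t)(\lambda I-\L_\infty)\phi$ has the transform $(Z(\xi)-\partial_t)[\widehat\phi(e^{tS}\xi)]$, and $\Res_\lambda(\lambda I-\L_\infty)\phi$ has the transform
\[
 -M(\xi)\int_0^\tau\partial_t\big[e^{-tZ(\xi)}\widehat\phi(e^{tS}\xi)\big]dt=\widehat\phi(\xi).
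\]
Here we used $e^{-tZ(\xi)}\to0$ in Case I and $e^{\tau S}=I$ in Case II. Finally, $\Res_\lambda$ commutes with $A\triangle-B$ on $\Cc$, because $\widehat G(\xi,t)$ commutes with $Z(\xi)$. It commutes with every $U(s)$, and hence with the drift term, because $G$ is radial. This gives the second identity in \eqref{eq:inv}.
\end{proof}

\begin{theorem}[Exponentially weighted resolvent estimates]\label{thm:main}
Let $\lambda\in\C$, $0\leqslant\eta<\eta_*(\lambda)$ and $1\leqslant p\leqslant\infty$, and let $\theta$ be an invariant weight of growth rate $\eta$. For every $g\in L^p_\theta$ the function $v_\star=\Res_\lambda g$ solves \eqref{eq:res}, and
\begin{equation}\label{eq:main}
 \|D^\beta v_\star\|_{p,\theta}\leqslant C_\theta\Lambda_\beta(\lambda,\eta)\|g\|_{p,\theta},\qquad|\beta|\leqslant1.
\end{equation}
If $p=\infty$, then $v_\star\in\Cbt^1$. The solution is unique in $L^p_\theta$, and even in the class of all $v$ with $e^{-\eta'|x|}v\in L^1$ for some $0\leqslant\eta'<\eta_*(\lambda)$.
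\end{theorem}

In particular, $\Res_\lambda g$ does not depend on $p$, on $\theta$, or on the choice between Cases I and II.

\begin{proof}
1. By Fubini's theorem, $D^\beta v_\star=\int_0^\tau D^\beta G(\cdot,t)*U(t)g\,dt$ for $|\beta|\leqslant1$. Now \eqref{eq:young} and Minkowski's inequality give \eqref{eq:main}. For $p=\infty$ the integrand is continuous in $x$, and so is the integral by dominated convergence.

2. Let $\Res'_\lambda$ be the operator \eqref{eq:R} for $\L'_\infty$. Its kernel is $G^T$ and its rotation group is $U(-t)$. Since $G$ is radial, $(\Res_\lambda g,\phi)=(g,\Res'_\lambda\phi)$ for $\phi\in\Cc$. By \eqref{eq:inv} for $\L_\infty'$,
\[
 \big(v_\star,(\lambda I-\L'_\infty)\phi\big)=\big(g,\Res'_\lambda(\lambda I-\L'_\infty)\phi\big)=(g,\phi).
\]
Thus $v_\star$ solves \eqref{eq:res}.

3. Since $1/\theta\leqslant Ce^{\eta|x|}$, H\"older's inequality shows that the uniqueness class contains $L^p_\theta$. Suppose that $e^{-\eta'|x|}v\in L^1$ and $(\lambda I-\L_\infty)v=0$. Given $\phi\in\Cc$, Lemma \ref{lem:G}, applied to $\L_\infty'$ and $\eta'$, provides a smooth $\psi$ with $(\lambda I-\L'_\infty)\psi=\phi$ and $|\psi|+|\nabla\psi|\leqslant Ce^{-\eta'|x|}$. Let $\chi_n=\chi(\cdot/n)$, where $\chi$ is a radial scalar test function equal to $1$ near the origin. Then $\drift{\chi_n}=0$, and therefore
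\[
 0=\big(v,(\lambda I-\L_\infty')(\chi_n\psi)\big)=(v,\chi_n\phi)-\big(v,A^T(2\nabla\chi_n\cdot\nabla\psi+\psi\triangle\chi_n)\big).
\]
The last term is $O(1/n)$. Hence $(v,\phi)=0$ for all $\phi$, and $v=0$.
\end{proof}

In a right half-plane the constants are uniform, even if $\eta$ grows with $\Re\lambda$.

\begin{theorem}[Dependence on $\lambda$]\label{thm:unif}
Let $0<\vartheta<1$ and $\delta>0$. There is $C=C(A,B,d,\vartheta,\delta)$ such that, in Theorem \ref{thm:main},
\[
 \|D^\beta v_\star\|_{p,\theta}\leqslant\frac{CC_\theta}{(\Re\lambda-\omega_B(0))^{1-|\beta|/2}}\|g\|_{p,\theta},\qquad|\beta|\leqslant1,
\]
whenever $\Re\lambda\geqslant\omega_B(\eta/\vartheta)+\delta$.
\end{theorem}

\begin{proof}
We are in Case I. Put $\rho^2=\Re\lambda-\omega_B(0)\geqslant\delta$ and $(B',\eta',\ell)=(B/\rho^2,\eta/\rho,\Re\lambda/\rho^2)$. The identity $K_B(x,t)=\rho^dK_{B'}(\rho x,\rho^2t)$ gives
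\[
 \Lambda_\beta(\lambda,\eta)=\rho^{|\beta|-2}\int_0^\infty e^{-\ell t}\big\|e^{\eta'|\cdot|}D^\beta K_{B'}(\cdot,t)\big\|_{L^1}dt.
\]
We must bound the integral uniformly. Taking $w=i\eta$ shows that $\Re\lambda\geqslant\omega_B(\eta)\geqslant\frac1N\Re\operatorname{tr}(\eta^2A-B)$. Since $\Re\operatorname{tr}A>0$, the triples $(B',\eta',\ell)$ form a bounded set. They satisfy $\ell\geqslant\omega_{B'}(\eta'/\vartheta)+\delta/\rho^2$.

We claim that $\ell>\omega_{B'}(\eta')$ on the closure of this set. For limits along which $\rho$ stays bounded, this follows from Lemma \ref{lem:disp}(2). If $\rho\to\infty$, the limit has $B'=0$ and $\ell=1$, and by homogeneity $\omega_0(\eta')=\vartheta^2\omega_0(\eta'/\vartheta)\leqslant\vartheta^2<1$.

By compactness, $\ell-\omega_{B'}(\eta')\geqslant2\varepsilon$ for a fixed $\varepsilon>0$. Now Theorem \ref{thm:kernel}(3) with $\omega=\ell-\varepsilon$ bounds the integral by $C\int_0^\infty t^{-|\beta|/2}e^{-\varepsilon t}dt$.
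\end{proof}

\begin{theorem}[Second derivatives and maximal domain]\label{thm:dom}
Let $1<p<\infty$ and let $\theta$ be an invariant weight of growth rate $\eta$. Then
\[
 \D(\L_{p,\theta})=\{v\in W^{2,p}_\theta\mid\drift{v}\in L^p_\theta\}.
\]
If $\eta<\eta_*(\lambda)$, the solution from Theorem \ref{thm:main} satisfies
\[
 \|v_\star\|_{W^{2,p}_\theta}+\|\drift{v_\star}\|_{p,\theta}\leqslant C\|g\|_{p,\theta}.
\]
\end{theorem}

\begin{proof}
1. By \eqref{A1}, the matrix function $\xi_i\xi_j(isI+|\xi|^2A)^{-1}$ is smooth on $\R^{d+1}\setminus\{0\}$. It is invariant under $(\xi,s)\mapsto(r\xi,r^2s)$, $r>0$. By the Marcinkiewicz theorem, smooth symbols with this invariance are $L^p$-multipliers for $1<p<\infty$ \cite[Section 6.2]{G}. Hence
\begin{equation}\label{eq:maxreg}
 \|D_x^2\tilde u\|_{L^p(\R^{d+1})}\leqslant C\|\tilde u_t-A\triangle\tilde u\|_{L^p(\R^{d+1})}
\end{equation}
for test functions $\tilde u$. By mollification this extends to all compactly supported $\tilde u\in L^p$ with $\tilde u_t-A\triangle\tilde u\in L^p$.

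2. Let $v\in\D(\L_{p,\theta})$. Theorem \ref{thm:main} with a large real $\lambda$ shows that $v\in W^{1,p}_\theta$. Put $h=A\triangle v+\drift{v}\in L^p_\theta$ and $u(x,t)=v(e^{-tS}x)$. In the sense of distributions,
\[
 u_t-A\triangle u=-h(e^{-tS}x).
\]
Let $Q_r(z)=\{(x,t)\mid|x-z|<r,\ |t|<r\}$, and fix $\chi\in\Cc(Q_2(0))$ with $\chi=1$ on $Q_1(0)$. Applying \eqref{eq:maxreg} to $\chi(x-z,t)u$ gives
\[
 \int_{Q_1(z)}|D_x^2u|^p\leqslant C\int_{Q_2(z)}\big(|h(e^{-tS}x)|^p+|u|^p+|\nabla_xu|^p\big),
\]
with $C$ independent of $z$. We multiply by $\theta(z)^p$ and integrate over $z\in\R^d$. By \eqref{W}, $\theta(z)$ and $\theta(x)$ are comparable for $|x-z|<2$. Moreover, $e^{-tS}$ preserves $\theta$ and the Euclidean norms of the gradient and the Hessian. Therefore
\[
 \|D^2v\|_{p,\theta}\leqslant C\big(\|h\|_{p,\theta}+\|v\|_{W^{1,p}_\theta}\big).
\]
The same bound holds for $\drift{v}=h-A\triangle v$. This proves one inclusion, and the other is obvious. For $v=v_\star$ we have $h=(\lambda I+B)v_\star-g$, so the estimate follows from \eqref{eq:main}.
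\end{proof}

\begin{corollary}[Identification of the generator]\label{cor:gen}
Let $1\leqslant p\leqslant\infty$ and let $\theta$ be an invariant weight. Then $\D(\L_{p,\theta})\subset X^p_\theta$, and the generator of $T$ on $X^p_\theta$ is the part of $\L_{p,\theta}$ in $X^p_\theta$. For $p<\infty$ it is $\L_{p,\theta}$ itself.
\end{corollary}

\begin{proof}
For large real $\mu$, Case I and Theorem \ref{thm:main} give $(\mu I-\L_{p,\theta})^{-1}=\int_0^\infty e^{-\mu s}T(s)\,ds$, where the integral is taken pointwise. On $X^p_\theta$ this is the resolvent of the generator \cite[Theorem II.1.10]{EN}. If $v=\Res_\mu h$ with $h\in L^p_\theta$, then
\[
 T(t)v-v=(e^{\mu t}-1)v-e^{\mu t}\int_0^te^{-\mu s}T(s)h\,ds.
\]
This tends to zero in $L^p_\theta$, so $v\in X^p_\theta$ by Theorem \ref{thm:sg}.
\end{proof}

\begin{remark}
\enum{1} Suppose that $A$ and $B$ are simultaneously diagonalizable, with paired eigenvalues $\alpha_j$ and $\delta_j$. Maximizing over $\Re w$ gives
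\[
 \omega_B(\eta)=\max_j\Big(\frac{|\alpha_j|^2}{\Re\alpha_j}\eta^2-\Re\delta_j\Big)\leqslant\frac{\amax^2}{a_0}\eta^2-b_0.
\]
Hence $\eta_*(\lambda)\geqslant\sqrt{a_0(\Re\lambda+b_0)}/\amax$ for $\Re\lambda>-b_0$, and the range \eqref{eq:otten} is contained in ours. In this situation $\Lambda_\beta$ is bounded in \cite[Lemmas 4.3 and 4.7]{O1}, taken with $p=1$. By \eqref{eq:main}, the explicit constants obtained there for $p=1$ serve for every $p$.

\enum{2} The gain in the rate can be arbitrarily large. For $A=B=\operatorname{diag}(1,a)$ with $a\geqslant1$ we have $\eta_*(0)=1$, whereas \eqref{eq:otten} allows only $\eta<1/(ap)$.

\enum{3} In the periodic case the estimates extend beyond any right half-plane. For $N=1$, $A=1$, $B=0$ and $d=2$ we have $\eta_*(\lambda)=\min_{n\in\Z}\Re\sqrt{\lambda+in\sigma_1}$. This is positive for all $\lambda\notin(-\infty,0]+i\sigma_1\Z$.

\enum{4} For general matrices, \eqref{eq:otten} is not sufficient. The Turing-type pair
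\[
 A=\begin{pmatrix}1&0\\0&10\end{pmatrix},\qquad B=\begin{pmatrix}-1&1\\-3&2\end{pmatrix}
\]
has $b_0=\frac12$. But $\det(w^2A+B)=10w^4-8w^2+1$ has real zeros, so $\eta_*(0)=0$. By Theorem \ref{thm:spec}, $\L_\infty$ is then not invertible even for $\theta\equiv1$.
\end{remark}

\section{The spectrum and optimality of the rate}\label{sec:6}

We first record some explicit functions. Choose orthonormal coordinates in which $z_j=x_{2j-1}+ix_{2j}$ satisfies $\drift{z_j}=i\sigma_jz_j$. For $\gamma=\sum_jn_j\sigma_j\in\Gamma_0$, the polynomial
\[
 q(x):=\prod_{n_j\geqslant0}\bar z_j^{\,n_j}\prod_{n_j<0}z_j^{-n_j}
\]
is harmonic and homogeneous of degree $n=\sum_j|n_j|$, and $\drift{q}=-i\gamma q$. Put $\alpha=n+\frac d2-1$. If $\mathcal C_\alpha$ solves Bessel's equation of order $\alpha$ and $w\neq0$, separation of variables shows that $u=q(x)|x|^{-\alpha}\mathcal C_\alpha(w|x|)$ satisfies
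\begin{equation}\label{eq:modes}
 \triangle u=-w^2u,\qquad\drift{u}=-i\gamma u\qquad(x\neq0).
\end{equation}
We use the following asymptotics as $|z|\to\infty$ \cite[Sections 10.7 and 10.17]{NIST}, with $z_\alpha=z-\frac{\alpha\pi}2-\frac\pi4$:
\begin{align}
 J_\alpha(z)&=\sqrt{2/(\pi z)}\,\big(\cos z_\alpha+o(e^{|\Im z|})\big),&&|\arg z|\leqslant\tfrac\pi2,\label{eq:J}\\
 H^{(1)}_\alpha(z)&=\sqrt{2/(\pi z)}\,e^{iz_\alpha}(1+o(1)),&&0\leqslant\arg z\leqslant\pi.\label{eq:H}
\end{align}

The next lemma is the key to necessity. It turns an a priori estimate into a bound on the weight.

\begin{lemma}[Restrictions on the weight]\label{lem:nec}
Let $1\leqslant p\leqslant\infty$, let $\theta(x)=\varphi(|x|)$ be a radial weight, and suppose that
\begin{equation}\label{eq:E1}
 \|\phi\|_{p,\theta}\leqslant C\|(\lambda I-\L_\infty)\phi\|_{p,\theta}\quad\text{for all }\phi\in\Cc.
\end{equation}
Let $(w,\gamma)$ solve \eqref{eq:disp} with $\gamma\in\Gamma_0$, and put $\nu=|\Im w|$.

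\enum{1} If $\nu=0$, then $\eta_\theta>0$.

\enum{2} If $\nu>0$, then $\varphi(r)\leqslant C(1+s-r)^de^{\nu(s-r)}\varphi(s)$ for all $0\leqslant r\leqslant s$.
\end{lemma}

\begin{proof}
We may assume $\Re w\geqslant0$. Let $a\neq0$ lie in the kernel of the matrix in \eqref{eq:disp}. The function $j_\alpha(z)=z^{-\alpha}J_\alpha(z)$ is even and entire, with $j_\alpha(0)\neq0$. Hence
\[
 u(x):=q(x)j_\alpha(w|x|)\,a
\]
is smooth and not identically zero. It satisfies \eqref{eq:modes}, also for $w=0$, and so $(\lambda I-\L_\infty)u=0$. Interior estimates for $\triangle u=-w^2u$ give
\begin{equation}\label{eq:int}
 |\nabla u(x)|\leqslant C\int_{|y|\leqslant1}|u(x-y)|\,dy.
\end{equation}
Fix a smooth $\chi_0$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $s,L\geqslant1$ let $\chi(x)=\chi_0((|x|-s)/L)$. Then $|\nabla\chi|+|\triangle\chi|\leqslant C/L$. Since $\chi$ is radial,
\[
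 (\lambda I-\L_\infty)(\chi u)=-A(2\nabla\chi\cdot\nabla u+u\triangle\chi).
\]
Now \eqref{eq:E1}, \eqref{eq:int} and \eqref{eq:young} yield, with $C_1$ independent of $s$ and $L$,
\begin{equation}\label{eq:key}
 \|\theta u\|_{L^p(|x|\leqslant s)}\leqslant\frac{C_1}{L}\|\theta u\|_{L^p(s-1\leqslant|x|\leqslant s+L+1)}.
\end{equation}

\enum{1}: Fix $L\geqslant2C_1$. By \eqref{eq:key}, the norm $\|\theta u\|_{L^p(|x|\leqslant s)}$ at least doubles when $s$ increases by $L+1$. It therefore grows exponentially in $s$. For real $w$ the function $u$ is polynomially bounded. If $\eta_\theta=0$, then $\theta\leqslant C_\varepsilon e^{\varepsilon|x|}$ for every $\varepsilon>0$, a contradiction.

\enum{2}: By \eqref{eq:J}, $|u(x)|$ is comparable to $|q(x/|x|)|\,|x|^{-\frac{d-1}2}e^{\nu|x|}$ for large $|x|$. Together with \eqref{W}, this shows that for $r\geqslant r_0\geqslant1$ the $L^p$-norms of $\theta u$ over $r-1\leqslant|x|\leqslant r$ and over $r-1\leqslant|x|\leqslant r+2$ are both comparable to
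\[
 \varphi(r)r^be^{\nu r},\qquad b=(d-1)\big(\tfrac1p-\tfrac12\big).
\]
Taking $L=1$ in \eqref{eq:key}, we obtain
\[
 \varphi(r)r^be^{\nu r}\leqslant C\varphi(s)s^be^{\nu s},\qquad r_0\leqslant r\leqslant s.
\]
Since $(s/r)^b\leqslant(1+s-r)^d$, this is the claim for $r\geqslant r_0$. It extends to all $r\geqslant0$ because $\varphi$ is continuous and positive on $[0,r_0]$.
\end{proof}

\begin{theorem}[Spectrum and optimality]\label{thm:spec}
Let $1\leqslant p\leqslant\infty$ and let $\theta$ be a radial weight. Then
\[
 \sigma(\L_{p,\theta})=\Sigma_{\eta_\theta}=\{\lambda\in\C\mid\eta_*(\lambda)\leqslant\eta_\theta\}.
\]
The parts of $\L_{\infty,\theta}$ in $\Cbt$ and in $X^\infty_\theta$ have the same spectrum. If $0<\eta_*(\lambda)\leqslant\eta_\theta$, then no estimate $\|\Res_\lambda g\|_{p,\theta}\leqslant C\|g\|_{p,\theta}$ holds for all $g\in\Cc$.
\end{theorem}

\begin{proof}
Let $Y$ be one of the spaces in the statement. It contains $\Cc$.

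1. If $\eta_\theta<\eta_*(\lambda)$, then $\theta$ has a growth rate $\eta<\eta_*(\lambda)$. By Theorem \ref{thm:main} and Corollary \ref{cor:gen}, $\Res_\lambda$ maps $Y$ into itself and inverts $\lambda I-\L_\infty$ there.

2. Let $p'$ be the conjugate exponent. Let $\Omega$ be the set of all $\lambda$ for which both \eqref{eq:E1} and
\begin{equation}\label{eq:E2}
 \|\phi\|_{p',1/\theta}\leqslant C\|(\lambda I-\L'_\infty)\phi\|_{p',1/\theta}\quad\text{for all }\phi\in\Cc
\end{equation}
hold with some constant. By the triangle inequality, $\Omega$ is open.

Suppose that $\lambda$ lies in the resolvent set in $Y$, and let $R$ be the resolvent. Then \eqref{eq:E1} holds. For $g,\phi\in\Cc$,
\[
 |(g,\phi)|=\big|\big(Rg,(\lambda I-\L'_\infty)\phi\big)\big|\leqslant C\|g\|_{p,\theta}\|(\lambda I-\L'_\infty)\phi\|_{p',1/\theta}.
\]
Taking the supremum over $g$ gives \eqref{eq:E2}, so $\lambda\in\Omega$. By \eqref{eq:inv}, the same argument applies to $R=\Res_\lambda$ if $\eta_*(\lambda)>0$ and the estimate in the last assertion holds. It therefore suffices to prove $\Omega\cap\Sigma_{\eta_\theta}=\emptyset$.

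3. Let $\lambda\in\Omega$, and let $(w,\gamma)$ solve \eqref{eq:disp} with $\gamma\in\Gamma_0$ and $\nu=|\Im w|>0$. We apply Lemma \ref{lem:nec}(2) to $(\L_\infty,p,\theta)$ and to $(\L'_\infty,p',1/\theta)$. This bounds both $\varphi(r)/\varphi(s)$ and $\varphi(s)/\varphi(r)$, and so
\[
 \theta(x+y)\leqslant C(1+|y|)^de^{\nu|y|}\theta(x).
\]
Consequently $\eta_\theta\leqslant\nu$.

4. Assume that $\lambda_0\in\Omega\cap\Sigma_{\eta_\theta}$. Let $(w_0,\gamma_0)$ solve \eqref{eq:disp} at $\lambda_0$ with $|\Im w_0|\leqslant\eta_\theta$. Choose $\gamma\in\Gamma_0$ close to $\gamma_0$. If $\eta_\theta>0$, choose $w$ close to $w_0$ with $0<|\Im w|<\eta_\theta$. If $\eta_\theta=0$, take $w=w_0\in\R$. Eigenvalues depend continuously on the matrix, so $(w,\gamma)$ solves \eqref{eq:disp} at some $\lambda$ close to $\lambda_0$. Since $\Omega$ is open, we can arrange $\lambda\in\Omega$. This contradicts step 3 in the first case and Lemma \ref{lem:nec}(1) in the second.
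\end{proof}

\begin{corollary}[Growth bound and analyticity]
Let $1\leqslant p\leqslant\infty$ and let $\theta$ be a radial weight. The growth bound of $T$ on $X^p_\theta$ and the spectral bound of its generator both equal $\omega_B(\eta_\theta)$. If $S\neq0$, the semigroup is not analytic.
\end{corollary}

\begin{proof}
The spectral bound is $\max\Re\Sigma_{\eta_\theta}=\omega_B(\eta_\theta)$, and it does not exceed the growth bound. By \eqref{eq:sg}, the growth bound is at most $\omega_B(\eta)$ for every $\eta>\eta_\theta$. Now let $\eta\downarrow\eta_\theta$. If $S\neq0$, the spectrum contains an unbounded subset $\lambda_0+i\Gamma$ of a vertical line, which excludes analyticity.
\end{proof}

\section{The critical rate and decay of rotating waves}\label{sec:7}

Consider the periodic case, and let $\eta_*=\eta_*(\lambda)>0$. Put $E_\gamma=A^{-1}(B+(\lambda+i\gamma)I)$. Let $m=m(\lambda)\in\{1,\dots,N\}$ be the largest size of a Jordan block of any $E_\gamma$, $\gamma\in\Gamma$, that belongs to an eigenvalue $\kappa$ with $\Re\sqrt\kappa=\eta_*$. Define
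\[
 \Psi_\lambda(r):=(1+r)^{m-\frac{d+1}2}e^{-\eta_*r}.
\]

\begin{theorem}[Estimates at the critical rate]\label{thm:crit}
In the periodic case, let $\eta_*=\eta_*(\lambda)>0$.

\enum{1} For every $\eta>\eta_*$ there is $C$ such that $v_\star=\Res_\lambda g$ satisfies
\[
 |v_\star(x)|+|\nabla v_\star(x)|\leqslant C\,\Psi_\lambda(|x|)\,\big\|e^{\eta|\cdot|}g\big\|_{L^\infty},\qquad x\in\R^d.
\]

\enum{2} For $0\leqslant\eta<\eta_*$, the constants in \eqref{eq:main} from Case II satisfy
\[
 \Lambda_\beta(\lambda,\eta)\leqslant C(\eta_*-\eta)^{-m-\frac{d-1}2},
\]
with $C$ independent of $\eta$.

\enum{3} Both bounds are optimal. There are $g\in\Cc$ and $c>0$ such that $|\Res_\lambda g(x)|\geqslant c\,\Psi_\lambda(|x|)$ for all large $x$ in a nonempty open cone. For this $g$ and $0\leqslant\eta<\eta_*$,
\[
 \big\|e^{\eta|\cdot|}\Res_\lambda g\big\|_{L^1}\geqslant c\,(\eta_*-\eta)^{-m-\frac{d-1}2}.
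\]
\end{theorem}

\begin{proof}
1. We first show that the kernel $F$ from \eqref{eq:F} satisfies
\begin{equation}\label{eq:Fsharp}
 |F(x,t)|+|\nabla F(x,t)|\leqslant C\,\Psi_\lambda(|x|),\qquad0\leqslant t\leqslant\tau.
\end{equation}
By \eqref{eq:Fbound} we may assume that $r=|x|$ is large. We regard $\widehat F$ as an even meromorphic function of the scalar $w$ and put $\alpha=\frac d2-1$. The radial Fourier inversion formula gives
\begin{align*}
 F(x,t)&=(2\pi)^{-\frac d2}r^{-\alpha}\int_0^\infty\widehat F(w,t)J_\alpha(wr)w^{\alpha+1}dw\\
 &=\tfrac12(2\pi)^{-\frac d2}r^{-\alpha}\int_{-\infty}^\infty\widehat F(w,t)H^{(1)}_\alpha(wr)w^{\alpha+1}dw.
\end{align*}
The branches are those with $0\leqslant\arg w\leqslant\pi$. We used $2J_\alpha=H^{(1)}_\alpha+H^{(2)}_\alpha$ and $H^{(1)}_\alpha(e^{i\pi}z)=-e^{-i\pi\alpha}H^{(2)}_\alpha(z)$, see \cite[Section 10.11]{NIST}. The last integrand is continuous at $w=0$. By \eqref{eq:symb} it has Gaussian decay in horizontal strips of the upper half-plane.

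By \eqref{eq:sing}, Lemma \ref{lem:disp}(1) and the discreteness of $\Gamma$, there is $\eta_1>\eta_*$ such that $\widehat F$ has finitely many poles in $0\leqslant\Im w\leqslant\eta_1$, all on the line $\Im w=\eta_*$. Let $w_0$ be one of them, and let $\Gamma_1$ be the finite set of $\gamma\in\Gamma$ with $-i\gamma\in\sigma(Z(w_0))$. The scalar function
\[
 h(z)=(1-e^{-\tau z})^{-1}-\frac1\tau\sum_{\gamma\in\Gamma_1}(z+i\gamma)^{-1}
\]
is holomorphic near $\sigma(Z(w_0))$. Since $Z(w)+i\gamma I=A(w^2I+E_\gamma)$, we have near $w_0$
\[
 \big(I-e^{-\tau Z(w)}\big)^{-1}=h(Z(w))+\frac1\tau\sum_{\gamma\in\Gamma_1}(w^2I+E_\gamma)^{-1}A^{-1}.
\]
As $w_0\neq0$, the definition of $m$ gives $|\widehat F(w,t)|\leqslant C|w-w_0|^{-m}$ near $w_0$.

Now move the contour to $\Im w=\eta_1$. By \eqref{eq:H}, this line contributes $O(r^{-\alpha-\frac12}e^{-\eta_1r})$. Computing the residue at $w_0$ on the circle $|w-w_0|=1/r$, we see that it contributes at most
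\[
 Cr^{-\alpha}\cdot r^{-1}\cdot r^m\cdot r^{-\frac12}e^{-\eta_*r}=Cr^{m-\frac{d+1}2}e^{-\eta_*r}.
\]
The gradient is treated in the same way, since $\partial_r[r^{-\alpha}H^{(1)}_\alpha(wr)]=-wr^{-\alpha}H^{(1)}_{\alpha+1}(wr)$. This proves \eqref{eq:Fsharp}.

2. To prove (1), split $G$ as in \eqref{eq:F}, and normalize $g$ so that $|U(t)g|\leqslant e^{-\eta|x|}$. By \eqref{eq:L1} and \eqref{eq:young}, the term $e^{-\lambda t}K$ contributes $O(e^{-\eta|x|})$ to $v_\star$ and $\nabla v_\star$. For the term $F$ we use \eqref{eq:Fsharp} and
\[
 \Psi_\lambda(|x-y|)\leqslant\Psi_\lambda(|x|)(1+|y|)^{m+d}e^{\eta_*|y|},
\]
whose right-hand side is integrable against $e^{-\eta|y|}dy$.

In (2) the contribution of $e^{-\lambda t}K$ is bounded uniformly in $\eta\leqslant\eta_*$. That of $F$ is at most
\[
 C\int_0^\infty(1+r)^{m+\frac{d-3}2}e^{-(\eta_*-\eta)r}dr\leqslant C(\eta_*-\eta)^{-m-\frac{d-1}2}.
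\]

3. To prove (3), choose $\gamma\in\Gamma=\Gamma_0$, an eigenvalue $\kappa_0$ of $E_\gamma$ with $\Re\sqrt{\kappa_0}=\eta_*$, and $a\in\C^N$ such that $W=E_\gamma-\kappa_0I$ satisfies $W^{m-1}a\neq0=W^ma$. Let $q$ and $\alpha$ now be associated with $\gamma$ as in Section \ref{sec:6}. Set
\[
 k(r,\kappa)=r^{-\alpha}H^{(1)}_\alpha(i\sqrt\kappa\,r),\qquad
 u(x)=q(x)\sum_{j=0}^{m-1}\frac1{j!}\,\partial_\kappa^jk(|x|,\kappa_0)\,W^ja.
\]
By \eqref{eq:modes}, $\triangle(qk)=\kappa qk$. Differentiating this in $\kappa$ gives $\triangle u=\kappa_0u+Wu=E_\gamma u$. Since also $\drift{u}=-i\gamma u$, we obtain $(\lambda I-\L_\infty)u=0$ for $x\neq0$.

By \eqref{eq:H}, $r^{\alpha+\frac12}e^{\sqrt\kappa r}k(r,\kappa)$ converges to a nonvanishing function as $r\to\infty$, uniformly for $\kappa$ near $\kappa_0$. By Cauchy's estimates its $\kappa$-derivatives stay bounded. Hence
\[
 \partial_\kappa^jk(r,\kappa_0)=(c_j+o(1))\,r^{j-\alpha-\frac12}e^{-\sqrt{\kappa_0}r},\qquad c_j\neq0.
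\]
The term $j=m-1$ dominates, so $|u(x)|$ is comparable to $|q(x/|x|)|\,\Psi_\lambda(|x|)$ for large $|x|$.

Let $\chi$ be a scalar test function equal to $1$ near the origin, and put $v=(1-\chi)u$. Then $g=(\lambda I-\L_\infty)v$ lies in $\Cc$, and $v=\Res_\lambda g$ by the uniqueness in Theorem \ref{thm:main}. This gives the pointwise lower bound. Integrating it over the cone gives the bound in $L^1$.
\end{proof}

\begin{theorem}[Decay of rotating waves and eigenfunctions]\label{thm:wave}
Let $A$ be real, $f\in C^1(\R^N,\R^N)$, $f(v_\infty)=0$ and $B=-Df(v_\infty)$, and assume $\eta_*(0)>0$. There is $\varepsilon_0>0$ such that every solution $v\in C^2(\R^d,\R^N)$ of \eqref{eq:wave} with $\limsup_{|x|\to\infty}|v(x)-v_\infty|\leqslant\varepsilon_0$ has the following properties.

\enum{1} For all $0\leqslant\eta<\eta_*(0)$ and $1<p<\infty$, we have $v-v_\infty\in\Cbt^1\cap W^{2,p}_\theta$ with $\theta=e^{\eta|x|}$.

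\enum{2} In the periodic case, if $Df$ is H\"older continuous near $v_\infty$, then
\[
 |v(x)-v_\infty|+|\nabla v(x)|\leqslant C\,\Psi_0(|x|).
\]

\enum{3} If $\eta_*(\lambda)>0$, then every bounded solution $u$ of $A\triangle u+\drift{u}+Df(v)u=\lambda u$ satisfies (1) and (2), with $u$, $\eta_*(\lambda)$, $\Psi_\lambda$ in place of $v-v_\infty$, $\eta_*(0)$, $\Psi_0$.
\end{theorem}

\begin{proof}
1. Let $u\in L^\infty$ solve $(\lambda I-\L_\infty)u=Vu$ with a bounded matrix function $V$. Let $0\leqslant\eta<\eta_*(\lambda)$ and $\Lambda=\Lambda_0(\lambda,\eta)$, and suppose that $|V(x)|\leqslant1/(2\Lambda)$ for $|x|\geqslant r_0$. The weights $\theta_n=e^{\eta\min\{|x|,n\}}$ are bounded and radial, and satisfy \eqref{W} with rate $\eta$ and constant $1$. By Theorem \ref{thm:main}, $u=\Res_\lambda(Vu)$ and
\[
 \|u\|_{\infty,\theta_n}\leqslant\Lambda\|Vu\|_{\infty,\theta_n}\leqslant\tfrac12\|u\|_{\infty,\theta_n}+\Lambda e^{\eta r_0}\|Vu\|_{L^\infty}.
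\]
Letting $n\to\infty$ shows that $e^{\eta|x|}u$ is bounded.

2. If $V(x)\to0$ as $|x|\to\infty$, step 1 applies to every $\eta<\eta_*(\lambda)$. Then $Vu\in L^p_\theta$ for $\theta=e^{\eta|x|}$, all $\eta<\eta_*(\lambda)$ and all $p$. Theorems \ref{thm:main} and \ref{thm:dom} give $u\in\Cbt^1\cap W^{2,p}_\theta$ for $1<p<\infty$. If $V$ decays exponentially, then $|Vu|\leqslant Ce^{-\eta|x|}$ for some $\eta>\eta_*(\lambda)$, and in the periodic case Theorem \ref{thm:crit}(1) applies.

3. The function $u=v-v_\infty$ is bounded and solves $-\L_\infty u=Vu$ with
\[
 V(x)=\int_0^1\big(Df(v_\infty+su(x))-Df(v_\infty)\big)ds.
\]
Put $\eta_0=\eta_*(0)/2$. Choose $\varepsilon_0$ such that $|Df(z)-Df(v_\infty)|\leqslant1/(2\Lambda_0(0,\eta_0))$ for $|z-v_\infty|\leqslant2\varepsilon_0$. By step 1, $u$ decays exponentially. Hence $V(x)\to0$, and the convergence is exponential if $Df$ is H\"older continuous near $v_\infty$. Now step 2 gives (1) and (2). For (3) apply step 2 with $V=Df(v)-Df(v_\infty)$.
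\end{proof}

\begin{remark}
The threshold $\varepsilon_0$ does not depend on the rate $\eta$, in contrast to the threshold in \cite[Theorem 2.8]{BO1}. The state $v_\infty$ need not be stable. An individual wave may decay faster than $\Psi_0$, but the bound in (2) cannot be improved in general. Indeed, the radial ground state of $\triangle v-v+v^3=0$ in dimension $2$ or $3$ solves \eqref{eq:wave} for every $S$. Here $\eta_*(0)=m=1$, and $|x|^{\frac{d-1}2}e^{|x|}v(x)$ has a positive limit \cite{GNN}.
\end{remark}

\end{document}
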